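\documentclass[oneside,reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GLt}{\widetilde{GL}^+(2,\mathbb{R})}

\title[A short proof of Gromov--Yomdin type theorems]{A short proof of the Gromov--Yomdin type theorems for compatible triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gromov--Yomdin theorem computes the entropy of a holomorphic automorphism from its action on cohomology.
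Barbacovi and Kim proved an analogue for the exponential and polynomial mass growth of an autoequivalence which fixes a stability condition up to the action of $\GLt$.
We derive their theorem from one two-sided estimate, which follows directly from the support property.
The proof uses neither a Yomdin type inequality nor a comparison of minimal polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gromov--Yomdin theorem}

The topological entropy $h_\mathrm{top}(f)$ of a self-map $f$ of a compact space records how quickly the orbits of $f$ separate.
For holomorphic maps it is determined by linear algebra.

\begin{thm}[Gromov \cite{Gro}, Yomdin \cite{Yom}]
Every automorphism $f$ of a smooth complex projective variety $X$ satisfies $h_\mathrm{top}(f)=\log\rho(f^*)$, where $\rho(f^*)$ is the spectral radius of $f^*$ on $H^*(X)$.
\end{thm}

Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} attached an entropy $h_t(\Phi)$ to an endofunctor $\Phi$ of a triangulated category $\D$.
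A stability condition $\sigma$ on $\D$ provides two further invariants: the mass growth $h_\sigma(\Phi)$ \cite{DHKK,Ike} and the polynomial mass growth $h_\sigma^\pol(\Phi)$ \cite{FFO}.
Their linear counterparts are the spectral radius $\rho(\Phi)$ and the polynomial growth rate $s(\Phi)$ of the action of $\Phi$ on the lattice of classes.
Barbacovi--Kim proposed the following substitute for holomorphicity, and showed that it makes the two kinds of invariants agree.
The notation is recalled in Section \ref{inv-sec}.

\begin{dfn}[{\cite[Section 3.1]{BK}}]
An autoequivalence $\Phi$, a stability condition $\sigma$ and an element $g=(M_g,f_g)$ of $\GLt$ form a {\em compatible triple} if $\Phi\cdot\sigma=\sigma\cdot g$.
The central charge $Z_\sigma$ has {\em spanning image} if its values on semistable objects span $\C$ over $\R$.
\end{dfn}

\begin{thm}[{\cite[Theorems 1.7 and 3.3]{BK}}]\label{bk-thm}
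If $(\Phi,\sigma,g)$ is compatible and $Z_\sigma$ has spanning image, then
\begin{equation*}
h_\sigma(\Phi)=\log\rho(\Phi)=\log\rho(M_g)
\quad\text{and}\quad
h_\sigma^\pol(\Phi)=s(\Phi)=s(M_g).
\end{equation*}
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{bk-thm}.

\subsection{Earlier work}

The proof in \cite{BK} closes two cycles of inequalities, one after the other:
\begin{equation}\label{cycles}
\begin{gathered}
h_\sigma(\Phi)\leq\log\rho(M_g)\leq\log\rho(\Phi)\leq h_\sigma(\Phi),\\
h_\sigma^\pol(\Phi)\leq s(M_g)\leq s(\Phi)\leq h_\sigma^\pol(\Phi).
\end{gathered}
\end{equation}
In each line, the three inequalities have three different sources.
The first comes from transporting Harder--Narasimhan filtrations by $\Phi$.
The second comes from comparing the minimal polynomials of $M_g$ and of the lattice action.
The third is a Yomdin type inequality, imported from Ikeda \cite[Proposition 3.11]{Ike} in the first line and from Fan--Fu--Ouchi \cite[Proposition 4.5]{FFO} in the second.
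Of these steps we keep only the transport of filtrations.
For pseudo-Anosov autoequivalences, that computation also appears in \cite[Section 4]{Kik}, \cite[Theorem 2.17]{FFHKL} and \cite[Example 2.11]{Woo}.

Two recent papers use ideas close to ours.
Yoshida \cite{Yos} works on the derived category of a smooth projective variety, with a stability condition satisfying a mass--Hom bound.
He proves $h_0(\Phi)=h_\sigma(\Phi)=\log\rho(\Phi)$ whenever infinitely many iterates of a finite generating set consist of semistable objects.
He also records that the support property bounds the norm of a class by the mass \cite[Section 1.3]{Yos}.
Fan \cite[Theorem 3.1]{Fan} obtains the exponential and polynomial entropy formulas for abelian varieties from a single two-sided comparison with the norm of the numerical action, proved by means of Fourier--Mukai kernels.
These results apply beyond compatible triples, but neither contains Theorem \ref{bk-thm}.
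Finally, measuring an operator by its values on a spanning set is a standard device; variants occur in \cite[Lemma 3.9]{BK}, in the study of translation length, and in \cite[Section 2.3]{Fan}.

\subsection{Main results}

We prove Theorem \ref{bk-thm} in the following slightly stronger form, in which the spanning condition enters only the assertions about $M_g$.

\begin{thm}[see Theorem \ref{main}]
Every compatible triple $(\Phi,\sigma,g)$ satisfies $h_\sigma(\Phi)=\log\rho(\Phi)$ and $h_\sigma^\pol(\Phi)=s(\Phi)$.
If $Z_\sigma$ has spanning image, then also $\rho(\Phi)=\rho(M_g)$ and $s(\Phi)=s(M_g)$.
\end{thm}

The idea is to read the support property as a two-sided statement: up to a bounded factor, the mass of a semistable object is the norm of its class.
For an object $E$ with Harder--Narasimhan factors $E_i$, this gives
\begin{equation*}
\sum_i\lvert M_g^nZ_\sigma(E_i)\rvert=m_\sigma(\Phi^nE)\asymp\sum_i\lVert[\Phi]_\Gamma^n\,v(E_i)\rVert.
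\end{equation*}
For one well-chosen $E$, the right side is a norm of the matrix $[\Phi]_\Gamma^n$ and, under the spanning condition, the left side is a norm of $M_g^n$.
This replaces all six inequalities in \eqref{cycles}.
Beyond the definitions, the proof needs only the equivalence of norms and the Jordan normal form.

The proof is complete at the end of Section \ref{main-sec}.
In Sections \ref{sat-sec} and \ref{tran-sec} we apply the same estimate to the other general theorems of \cite{BK}, on linearity in $t$ and on the stable translation length.
Section \ref{ex-sec} shows that the formulas involving $M_g$ can fail without the spanning condition.

\subsection{Conventions}

Throughout, $\D$ is a non-zero, essentially small triangulated category over a field, and functors are exact.
For positive sequences, $a_n\asymp b_n$ means that $a_n/b_n$ and $b_n/a_n$ are bounded for $n\geq1$.
Statement numbers in \cite{BK} refer to the arXiv text of October 2021.

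\section{Dynamical invariants}\label{inv-sec}

\subsection{Stability conditions}

Fix a surjective homomorphism $v:K(\D)\to\Gamma$ onto a lattice of finite rank, and a norm on $V\coloneqq\Gamma\otimes_\Z\R$.
For numerical stability conditions, $\Gamma$ is the numerical Grothendieck group.
As in \cite{BK}, an autoequivalence $\Phi$ is understood to induce an automorphism $[\Phi]_\Gamma$ of $\Gamma$ with $v(\Phi E)=[\Phi]_\Gamma v(E)$.

\begin{dfn}[{\cite{Bri,KS}}]
A {\em stability condition} $\sigma=(Z_\sigma,\PP_\sigma)$ is given by an $\R$-linear map $Z_\sigma:V\to\C$ and full additive subcategories $\PP_\sigma(\phi)\subset\D$, $\phi\in\R$.
The non-zero objects of $\PP_\sigma(\phi)$ are called {\em semistable of phase $\phi$}, and $Z_\sigma(E)$ stands for $Z_\sigma(v(E))$.
The axioms are:
\begin{enumerate}
\item $Z_\sigma(E)\in\R_{>0}e^{i\pi\phi}$ for $E$ semistable of phase $\phi$.
\item $\PP_\sigma(\phi+1)=\PP_\sigma(\phi)[1]$.
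\item $\Hom(\PP_\sigma(\phi),\PP_\sigma(\psi))=0$ for $\phi>\psi$.
\item Each $E\neq0$ has a finite filtration by exact triangles whose factors $E_1,\dots,E_k$ are semistable of phases $\phi_1>\dots>\phi_k$.
\item ({\em Support property}) For some $C>0$, all semistable $E$ satisfy $\lVert v(E)\rVert\leq C\lvert Z_\sigma(E)\rvert$.
\end{enumerate}
\end{dfn}

The objects $E_i$ in (4) are unique up to isomorphism and are called the {\em Harder--Narasimhan (HN) factors} of $E$.
We put $\phi_\sigma^+(E)\coloneqq\phi_1$ and $\phi_\sigma^-(E)\coloneqq\phi_k$.
The linear map $Z_\sigma$ is bounded, so after enlarging $C$ the support property becomes
\begin{equation}\label{support}
C^{-1}\lVert v(E)\rVert\leq\lvert Z_\sigma(E)\rvert\leq C\lVert v(E)\rVert\qquad(E\text{ semistable}).
\end{equation}

An element $g\in\GLt$ is a pair of a matrix $M_g\in GL^+(2,\R)$, acting on $\C=\R^2$, and an increasing bijection $f_g:\R\to\R$ with $f_g(\phi+1)=f_g(\phi)+1$ and $M_ge^{i\pi\phi}\in\R_{>0}e^{i\pi f_g(\phi)}$.
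Autoequivalences and $\GLt$ have commuting actions on stability conditions:
\begin{equation*}
\Phi\cdot\sigma\coloneqq\bigl(Z_\sigma\circ[\Phi]_\Gamma^{-1},\ \phi\mapsto\Phi(\PP_\sigma(\phi))\bigr),\qquad
\sigma\cdot g\coloneqq\bigl(M_g^{-1}\circ Z_\sigma,\ \phi\mapsto\PP_\sigma(f_g(\phi))\bigr).
\end{equation*}
Thus $(\Phi,\sigma,g)$ is compatible exactly when
\begin{equation}\label{comp}
Z_\sigma\circ[\Phi]_\Gamma=M_g\circ Z_\sigma
\quad\text{and}\quad
\Phi(\PP_\sigma(\phi))=\PP_\sigma(f_g(\phi))\ \text{ for all }\phi\in\R.
\end{equation}

\subsection{Mass growth}

For $t\in\R$, the {\em mass} of an object $E\neq0$ with HN factors $E_i$ of phases $\phi_i$ is $m_{\sigma,t}(E)\coloneqq\sum_i\lvert Z_\sigma(E_i)\rvert e^{\phi_it}$.

\begin{dfn}[{\cite{DHKK,Ike,FFO}}]\label{growth}
The {\em mass growth} and the {\em polynomial mass growth} of an autoequivalence $\Phi$ are
\begin{align*}
h_{\sigma,t}(\Phi)&\coloneqq\sup_{E\neq0}\,\limsup_{n\to\infty}\frac{\log m_{\sigma,t}(\Phi^nE)}{n},\\
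h_{\sigma,t}^\pol(\Phi)&\coloneqq\sup_{E\neq0}\,\limsup_{n\to\infty}\frac{\log m_{\sigma,t}(\Phi^nE)-nh_{\sigma,t}(\Phi)}{\log n}.
\end{align*}
At $t=0$ we write $m_\sigma$, $h_\sigma$ and $h_\sigma^\pol$.
\end{dfn}

\subsection{Spectral radius and polynomial growth}

Let $T$ be an automorphism of a finite dimensional normed real vector space $W\neq0$.
Write $\rho(T)$ for the largest modulus of a complex eigenvalue of $T$, and $s(T)+1$ for the largest size of a Jordan block with an eigenvalue of that modulus.
We set $\rho(\Phi)\coloneqq\rho([\Phi]_\Gamma)$ and $s(\Phi)\coloneqq s([\Phi]_\Gamma)$.
The next lemma is standard.

\begin{lem}\label{lin}
We have $\lVert T^n\rVert\asymp n^{s(T)}\rho(T)^n$.
For any $w_1,\dots,w_k\in W$, the sum $\sum_i\lVert T^nw_i\rVert$ is $O(n^{s(T)}\rho(T)^n)$, and it is $\asymp n^{s(T)}\rho(T)^n$ if the $w_i$ span $W$.
\end{lem}

\begin{proof}
All norms on $\mathrm{End}(W)$ are equivalent, so we may measure $T^n$ by the largest modulus of its entries in a complex Jordan basis.
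A block of size $d$ with eigenvalue $\lambda$ contributes the entries $\binom{n}{j}\lambda^{n-j}$ for $0\leq j<d$, which gives the first claim.
The seminorm $B\mapsto\sum_i\lVert Bw_i\rVert$ on $\mathrm{End}(W)$ is at most $\lVert B\rVert\sum_i\lVert w_i\rVert$, and it is a norm if the $w_i$ span $W$.
This gives the other two.
\end{proof}

\section{Gromov--Yomdin type theorems}

\subsection{Compatible triples}\label{main-sec}

\begin{thm}\label{main}
For a compatible triple $(\Phi,\sigma,g)$, the following hold:
\begin{enumerate}
\item $h_\sigma(\Phi)=\log\rho(\Phi)$ and $h_\sigma^\pol(\Phi)=s(\Phi)$.
\item If $Z_\sigma$ has spanning image, then $\rho(\Phi)=\rho(M_g)$ and $s(\Phi)=s(M_g)$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $v$ is surjective and the class of an object is the sum of the classes of its HN factors.
Hence there are semistable objects $F_1,\dots,F_r$ whose classes span $V$.
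Shifting them, which changes their classes only by signs, we may assume that their phases strictly decrease.
They are then the HN factors of $F\coloneqq F_1\oplus\dots\oplus F_r$.

Let $E\neq0$ have HN factors $E_1,\dots,E_k$.
By \eqref{comp}, the objects $\Phi^nE_i$ are semistable, and their phases still strictly decrease because $f_g$ is an increasing bijection.
So they are the HN factors of $\Phi^nE$, and $m_\sigma(\Phi^nE)=\sum_i\lvert Z_\sigma(\Phi^nE_i)\rvert$.
Rewriting each term once by \eqref{comp} and once by \eqref{support}, we get
\begin{equation}\label{key}
\sum_{i=1}^k\lvert M_g^nZ_\sigma(E_i)\rvert=m_\sigma(\Phi^nE)\asymp\sum_{i=1}^k\lVert[\Phi]_\Gamma^n\,v(E_i)\rVert.
\end{equation}

(1)
Lemma \ref{lin}, applied to the right side of \eqref{key}, gives
\begin{equation}\label{asym}
\log m_\sigma(\Phi^nE)\leq n\log\rho(\Phi)+s(\Phi)\log n+O(1)
\end{equation}
for each $E\neq0$, with equality for $E=F$.
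Both formulas now follow from Definition \ref{growth}.

(2)
Here $Z_\sigma:V\to\C$ is surjective, so the vectors $Z_\sigma(F_i)$ span $\C$.
Lemma \ref{lin}, applied to both sides of \eqref{key} with $E=F$, gives $n^{s(M_g)}\rho(M_g)^n\asymp n^{s(\Phi)}\rho(\Phi)^n$.
This forces $\rho(M_g)=\rho(\Phi)$ and $s(M_g)=s(\Phi)$.
\end{proof}

This proves Theorem \ref{bk-thm}.

\subsection{Linearity and the saturated case}\label{sat-sec}

To restore the parameter $t$, we use Poincar\'e's translation number.
We recall the classical estimate with its proof.

\begin{lem}\label{rot}
For $g\in\GLt$, there is $\theta_g\in\R$ such that $\lvert f_g^n(\phi)-\phi-n\theta_g\rvert\leq1$ for all $\phi\in\R$ and $n\geq1$.
\end{lem}

\begin{proof}
Let $a_n$ and $b_n$ be the infimum and supremum of the $1$-periodic function $f_g^n(\phi)-\phi$.
For $\phi\leq\psi\leq\phi+1$ we have $f_g^n(\psi)-\psi\leq f_g^n(\phi)+1-\phi$, so $b_n\leq a_n+1$.
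Moreover $ka_n\leq f_g^{nk}(0)\leq nb_k$ for all $n,k\geq1$.
Hence $\theta_g\coloneqq\sup_na_n/n$ satisfies $a_n\leq n\theta_g\leq b_n$ for all $n$.
\end{proof}

Suppose for a moment that $\D$ is {\em saturated}, that is, it has a smooth and proper dg enhancement.
Then $\D$ has a split-generator $G$, and a Serre functor $S$ \cite{BoK}.
Put $\epsilon_t(n)\coloneqq\sum_k\dim\Hom(G,\Phi^nG[k])\,e^{-kt}$.
By \cite[Theorem 2.7]{DHKK} and \cite[Lemma 2.7]{FFO}, the categorical entropy and the polynomial categorical entropy are
\begin{equation}\label{ent}
h_t(\Phi)=\lim_{n\to\infty}\frac{\log\epsilon_t(n)}{n},\qquad
h_t^\pol(\Phi)=\limsup_{n\to\infty}\frac{\log\epsilon_t(n)-nh_t(\Phi)}{\log n}.
\end{equation}

\begin{prop}\label{linear}
For a compatible triple $(\Phi,\sigma,g)$ and $t\in\R$, the following hold:
\begin{enumerate}
\item $h_{\sigma,t}(\Phi)=\log\rho(\Phi)+\theta_gt$ and $h_{\sigma,t}^\pol(\Phi)=s(\Phi)$.
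\item If $\D$ is saturated, then $h_t(\Phi)=h_0(\Phi)+\theta_gt$ and $h_t^\pol(\Phi)=h_0^\pol(\Phi)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)
For fixed $E\neq0$, the HN factors of $\Phi^nE$ have phases $f_g^n(\phi_i)=n\theta_g+O(1)$.
Hence $m_{\sigma,t}(\Phi^nE)\asymp e^{n\theta_gt}m_\sigma(\Phi^nE)$, and we conclude by \eqref{asym}.

(2)
We bound the degrees of morphisms by Serre duality, as in \cite[Section 2.4]{BK}; compare also \cite[Proposition 6.17]{KP}.
By axioms (3) and (4), a non-zero morphism $E\to E'$ forces $\phi_\sigma^-(E)\leq\phi_\sigma^+(E')$.
If $\Hom(G,\Phi^nG[k])\neq0$, then also $\Hom(\Phi^nG[k],SG)\neq0$, and therefore
\begin{equation*}
\phi_\sigma^-(G)-f_g^n(\phi_\sigma^+(G))\leq k\leq\phi_\sigma^+(SG)-f_g^n(\phi_\sigma^-(G)).
\end{equation*}
By Lemma \ref{rot}, $\lvert k+n\theta_g\rvert$ is bounded uniformly over all such pairs $(n,k)$.
Hence $\epsilon_t(n)\asymp e^{n\theta_gt}\epsilon_0(n)$, and we conclude by \eqref{ent}.
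\end{proof}

In the saturated case, the shifting number $\lim_{t\to\infty}h_t(\Phi)/t$ is therefore $\theta_g$, and the polynomial shifting number $\lim_{t\to\infty}h_t^\pol(\Phi)/t$ is zero whenever $h_0^\pol(\Phi)$ is finite.
This recovers the linearity theorem \cite[Theorem 1.8]{BK}.
Subtracting (1) from (2) gives
\begin{equation*}
h_t(\Phi)-h_{\sigma,t}(\Phi)=h_0(\Phi)-\log\rho(\Phi),\qquad
h_t^\pol(\Phi)-h_{\sigma,t}^\pol(\Phi)=h_0^\pol(\Phi)-s(\Phi).
\end{equation*}
So each Gromov--Yomdin type equality for the categorical entropy is equivalent to the equality of that entropy with the corresponding mass growth for all $t$.
This is \cite[Theorem 1.9]{BK}, now without the spanning condition or the assumption $h_0(\Phi)=0$.

\subsection{Comparison with translation length}\label{tran-sec}

Bridgeland's metric \cite{Bri} is
\begin{equation*}
d_B(\sigma,\sigma')\coloneqq\sup_{E\neq0}\max\left\{\lvert\phi_\sigma^\pm(E)-\phi_{\sigma'}^\pm(E)\rvert,\ \left\lvert\log\frac{m_\sigma(E)}{m_{\sigma'}(E)}\right\rvert\right\}.
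\end{equation*}
An element $\alpha$ of the subgroup $\C\subset\GLt$ lowers all phases by $\Re\alpha$ and multiplies all masses by $e^{\pi\Im\alpha}$.
For a compatible triple, $\Phi$ acts isometrically on the quotient by $\C$ of the connected component of $\sigma$.
Its {\em stable translation length} is
\begin{equation*}
\tau^s(\Phi)\coloneqq\lim_{n\to\infty}\frac{d_n}{n},\qquad d_n\coloneqq\inf_{\alpha\in\C}d_B(\sigma,\Phi^n\cdot\sigma\cdot\alpha).
\end{equation*}

Part (2) below is the formula of \cite[Theorem 3.10]{BK}, which extends \cite[Theorem 4.9]{Kik}.
Part (1) says that Woolf's lower bound $\frac12(h_\sigma(\Phi)+h_\sigma(\Phi^{-1}))$ for $\tau^s(\Phi)$ \cite{Woo} is attained by compatible triples.

\begin{prop}\label{tran}
For a compatible triple $(\Phi,\sigma,g)$, the following hold:
\begin{enumerate}
\item $\tau^s(\Phi)=\frac12\log\bigl(\rho(\Phi)\rho(\Phi^{-1})\bigr)$.
\item If $Z_\sigma$ has spanning image, then $\tau^s(\Phi)=\log\bigl(\rho(M_g)/\det(M_g)^{1/2}\bigr)$.
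\end{enumerate}
\end{prop}

\begin{proof}
(1)
For $n\in\Z$, put $L_n\coloneqq\sup_{E\neq0}m_\sigma(\Phi^nE)/m_\sigma(E)$.
The implied constant in \eqref{key} is the constant $C$ of \eqref{support}.
Using \eqref{support} once more, we find
\begin{equation*}
\frac{m_\sigma(\Phi^nF)}{m_\sigma(F)}\leq L_n\leq C^2\lVert[\Phi]_\Gamma^n\rVert\qquad(n\geq1).
\end{equation*}
Thus $\frac1n\log L_n\to\log\rho(\Phi)$ as $n\to\infty$.
The triple $(\Phi^{-1},\sigma,g^{-1})$ is compatible too, so $\frac1n\log L_{-n}\to\log\rho(\Phi^{-1})$.

The phases and the mass of $\Phi^nE$ for $\Phi^n\cdot\sigma$ are those of $E$ for $\sigma$.
Evaluating the metric on the objects $\Phi^nE$, we see that $d_B(\sigma,\Phi^n\cdot\sigma\cdot\alpha)$ equals
\begin{equation*}
\sup_{E\neq0}\max\left\{\lvert f_g^n(\phi_\sigma^\pm(E))-\phi_\sigma^\pm(E)+\Re\alpha\rvert,\ \left\lvert\log\frac{m_\sigma(\Phi^nE)}{m_\sigma(E)}-\pi\Im\alpha\right\rvert\right\}.
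\end{equation*}
For $\Re\alpha=-n\theta_g$, the phase terms are at most $1$.
The logarithm has supremum $\log L_n$ and infimum $-\log L_{-n}$.
So the supremum of the mass term, minimized over $\Im\alpha$, is $\ell_n\coloneqq\frac12\log(L_nL_{-n})\geq0$.
Hence $\ell_n\leq d_n\leq\ell_n+1$, and (1) follows.

(2)
Apply Theorem \ref{main} (2) to both triples, and use $\rho(M_g^{-1})=\rho(M_g)/\det(M_g)$, which holds for every element of $GL^+(2,\R)$.
\end{proof}

\section{Example}\label{ex-sec}

When the image of $Z_\sigma$ is a line, compatibility places no restriction on $M_g$ away from that line.

\begin{ex}
Let $\D$ be the bounded derived category of finite dimensional vector spaces over a field $\mathbf{k}$, and let $\Gamma=K(\D)=\Z$.
Let $\sigma$ be the stability condition with $Z_\sigma(\mathbf{k})=1$ whose semistable objects are the $\mathbf{k}^{\oplus a}[j]$ with $a\geq1$, of phase $j\in\Z$.
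Take any $M\in GL^+(2,\R)$ fixing $1\in\C$, and let $g$ be its lift with $f_g(0)=0$.
Then $f_g$ fixes each integer and permutes the non-integers, so $(\mathrm{id},\sigma,g)$ is compatible.
We have $\rho(\mathrm{id})=1$ and $s(\mathrm{id})=\tau^s(\mathrm{id})=0$.

On the other hand, $M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has $s(M)=1$, while $M=\left(\begin{smallmatrix}1&0\\0&4\end{smallmatrix}\right)$ has $\rho(M)=4$ and $\log(\rho(M)/\det(M)^{1/2})=\log2$.
So the spanning condition cannot be removed from Theorem \ref{main} (2) or Proposition \ref{tran} (2).
In particular, it has to be added to the first formula of \cite[Theorem 3.10]{BK}, which is stated there for all compatible triples.
Proposition \ref{tran} (1) is the form that holds in general.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BK} F. Barbacovi and J. Kim, {\em On Gromov--Yomdin type theorems and a categorical interpretation of holomorphicity}, arXiv:2110.12597.
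\bibitem{BoK} A. Bondal and M. Kapranov, {\em Representable functors, Serre functors, and mutations}, Math. USSR-Izv. {\bf 35}(3) (1990) 519--541.
\bibitem{Bri} T. Bridgeland, {\em Stability conditions on triangulated categories}, Ann. Math. {\bf 166} (2007) 317--345.
\bibitem{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov and M. Kontsevich, {\em Dynamical systems and categories}, Contemp. Math. {\bf 621}, 133--170, AMS, 2014.
\bibitem{Fan} Y.-W. Fan, {\em Categorical dynamics of abelian varieties}, arXiv:2610.02807.
\bibitem{FFHKL} Y.-W. Fan, S. Filip, F. Haiden, L. Katzarkov and Y. Liu, {\em On pseudo-Anosov autoequivalences}, arXiv:1910.12350.
\bibitem{FFO} Y.-W. Fan, L. Fu and G. Ouchi, {\em Categorical polynomial entropy}, Adv. Math. {\bf 383} (2021) 107655.
\bibitem{Gro} M. Gromov, {\em On the entropy of holomorphic maps}, Enseign. Math. (2) {\bf 49} (2003) 217--235.
\bibitem{Ike} A. Ikeda, {\em Mass growth of objects and categorical entropy}, arXiv:1612.00995.
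\bibitem{Kik} K. Kikuta, {\em Curvature of the space of stability conditions}, arXiv:1907.10973.
\bibitem{KS} M. Kontsevich and Y. Soibelman, {\em Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem{KP} A. Kuznetsov and A. Perry, {\em Serre functors and dimensions of residual categories}, arXiv:2109.02026.
\bibitem{Woo} J. Woolf, {\em Mass-growth of triangulated auto-equivalences}, arXiv:2109.13163.
\bibitem{Yom} Y. Yomdin, {\em Volume growth and entropy}, Israel J. Math. {\bf 57}(3) (1987) 285--300.
\bibitem{Yos} T. Yoshida, {\em Orbits in stability manifolds and categorical entropy: applications to varieties with finite Albanese morphisms}, arXiv:2609.27377.

\end{thebibliography}
\end{document}
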